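\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}_0^T}
\newcommand{\RD}{\mathfrak{RD}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\de}{\triangleq}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Corollary}{Corollary}
\def\eor{\hfill\ensuremath{\Diamond}}

\begin{document}
\title{A Short Proof for the Poisson CEO Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Shende and Wagner's characterization of the rate-distortion region of the Poisson CEO problem under functional-covering distortion, with and without feedforward. We show that the region is given by a single linear inequality, for any number of encoders, and that it is achieved by having each encoder describe one arrival. The converse follows from a Kraft-type inequality and the chain rule for mutual information. The proof uses no stochastic calculus, discretization of time in the converse, or random coding.
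\end{abstract}

\section{Introduction}

Lossy compression is usually studied for sequences of symbols, with distortion charged one symbol at a time~\cite{Berger}. Spike trains, packet timings, and photon arrivals do not come in this form. Each is a finite set of epochs in an interval, and one must first decide how to score a description of such a set. Rubin~\cite{Rubin} compared counting functions in $L_1$, and Coleman \emph{et al.}~\cite{Coleman} used a distortion derived from queueing. Lapidoth \emph{et al.}~\cite{Lapidoth} asked the decoder for a small set that covers all of the points.

Closest to this paper is the work of Shende and Wagner~\cite{SW}, who replaced the covering set by a non-negative function $\hat y$. For a realization $y$ with points $t_1<\dots<t_n$ in $(0,T]$, their \emph{functional-covering distortion} is
\begin{align}
d(\hat y,y)\de\int_0^T\hat y_t\,dt-\sum_{j=1}^n\log \hat y_{t_j}.
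\label{eq:d}
\end{align}
Their development culminates in the solution of a CEO problem~\cite[Theorem~6]{SW}. The source is a Poisson process with rate $\lambda$. Encoder $i\in\{1,2\}$ sees it after each point has been deleted with probability $p_i$ and spurious points have been added at rate $\mu_i$. The region is expressed through an optimization over probability vectors on four letters, and it is the same whether or not the decoder is fed the past of the source. Achievability is proved by discretizing time and applying the Berger-Tung inner bound. The converse uses a formula for mutual information obtained from the martingale representation theorem, several lemmas on stochastic intensities, two strong data processing inequalities, and Carath\'eodory's theorem. We know of no other proof.

Our starting point is that the optimization can be carried out. The region consists of the non-negative rates $R_i$ and the distortions $D$ for which
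\begin{align}
D+\sum_i\rho_iR_i\ge\lambda-\lambda\log\lambda,
\qquad
\rho_i\de\frac{(1-p_i)\lambda}{(1-p_i)\lambda+\mu_i}.
\label{eq:line}
\end{align}
Here $\rho_i$ is the probability that a point seen by encoder $i$ is a point of the source. Shende and Wagner noted this form when there is no thinning~\cite[Corollary~4]{SW}.

Once (\ref{eq:line}) is the target, both directions are short. Each encoder spends all of its $R_iT$ nats on the location of a single point, and the decoder multiplies its estimate by $e^{R_iT}$ at that location. This lowers the distortion by $R_iT$ whenever the point is genuine, which happens with probability about $\rho_i$. In the other direction, each nat about the source lowers the distortion by at most one (Lemma~\ref{lem:info}), and each nat sent by encoder $i$ carries at most $\rho_i$ nats about the source (Lemma~\ref{lem:thin}). Theorem~\ref{thm:CEO} gives the result for any number of encoders, both in the form (\ref{eq:line}) and in the original form. The original form must be read with a closure (Remark~\ref{rem:closure}). As a by-product, Theorem~\ref{thm:general} recovers the feedforward theorem for general point processes~\cite[Theorem~4]{SW}. We neither use nor reprove the mutual information formula or the constrained covering theorem of~\cite{SW}.

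Several of the ingredients are known. The outline of the converse and the reading of (\ref{eq:d}) as a logarithmic loss (cf.~\cite{CW}) are from~\cite{SW}. So is the idea of quantizing a first arrival, which is used there for a single encoder with feedforward. Lemma~\ref{lem:kraft} is a form of the standard bound on the exponential supermartingale of a point process~\cite[Chapter~VI, Theorem~T2]{Bremaud}. Lemma~\ref{lem:thin} is a case of Wang's thinning inequality~\cite{Wang}, which Wang also applied to a CEO problem; Yu~\cite{Yu} had proved an analogue for integer-valued random variables. We prove it by the symmetry argument behind Han's inequality~\cite{Han}, and Kamath and Nair~\cite{KN} obtained the corresponding inequality for sums of i.i.d.\ random variables. The contributions here are the closed form under thinning, the one-point code that attains it without feedforward, and a converse that needs no intensities.

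\section{Preliminaries}

Logarithms are natural, $\log 0=-\infty$, and $\phi(x)\de x\log x$ with $\phi(0)=0$. We write $\KL(\beta\|\alpha)\de\sum_k\beta_k\log(\beta_k/\alpha_k)$ for the relative entropy of two probability vectors. We use the chain rule and the data processing inequality for mutual information on general alphabets~\cite{Wyner}.

Let $\NN$ be the set of point-process realizations $y=(t_1<\dots<t_n)$ in $(0,T]$, $n\ge0$. Let $\eta$ be the measure on $\NN$ that equals $dt_1\cdots dt_n$ on the realizations with $n$ points and gives unit mass to the empty realization $\emptyset$. For every measurable $\hat y:[0,T]\to[0,\infty)$, the distortion (\ref{eq:d}) is well-defined in $(-\infty,\infty]$.

We need two textbook facts about a Poisson process $Y$ with rate $\lambda>0$~\cite{Kingman}. First, its density with respect to $\eta$ is $\lambda^ne^{-\lambda T}=e^{-d(\lambda,y)}$, where $\lambda$ also denotes the constant function. Since $Y$ has $\lambda T$ points on average,
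\begin{align}
\E[d(\lambda,Y)]=T(\lambda-\phi(\lambda)).
\label{eq:base}
\end{align}
Second, its \emph{$p$-thinning}, in which the points are deleted independently with probability $p$, is a Poisson process with rate $(1-p)\lambda$.

\begin{Def}
A \emph{predictable rule} is a measurable map $(t,y)\mapsto h_t(y)\in[0,\infty)$ such that $h_t(y)$ depends only on the points of $y$ strictly before $t$. We write $h(y)$ for the function $t\mapsto h_t(y)$.
\end{Def}

Up to a null set of realizations, every non-negative process that is predictable for the internal history of $Y$ has the form $h(Y)$. Indeed, the dependence property holds for indicators of the rectangles that generate the predictable $\sigma$-field, and it passes to limits. Predictable rules therefore cover the feedforward reconstructions of~\cite{SW}.

\section{Point Processes, Distortion, and Mutual Information}

The first lemma says that functional-covering distortions obey Kraft's inequality, as codeword lengths do.

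\begin{Lemma}
\label{lem:kraft}
Every predictable rule $h$ satisfies $\int e^{-d(h(y),y)}\,\eta(dy)\le1$.
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Lemma}
\label{lem:info}
Let $Y$ have density $\psi$ with respect to $\eta$, with $\E|\log\psi(Y)|<\infty$. Let $M=(M_1,\dots,M_K)$ take finitely many values and have components that are conditionally independent given $Y$. Let $h^m$ be a predictable rule for each value $m$, and put $\hat Y=h^M(Y)$. Then
\begin{align*}
\E[d(\hat Y,Y)]\ge\E[-\log\psi(Y)]-\sum_{i=1}^KI(M_i;Y).
\end{align*}
\end{Lemma}
\begin{IEEEproof}
Let $P_i(\cdot)$ and $P_i(\cdot|y)$ be the distribution of $M_i$ and its conditional distribution given $Y=y$. Define
\begin{align*}
W\de\frac{e^{-d(\hat Y,Y)}}{\psi(Y)}\prod_{i=1}^K\frac{P_i(M_i)}{P_i(M_i|Y)}.
\end{align*}
The denominator is the joint density of $(Y,M)$. Hence, by Lemma~\ref{lem:kraft},
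\begin{align*}
\E[W]\le\sum_m\prod_{i=1}^KP_i(m_i)\int e^{-d(h^m(y),y)}\,\eta(dy)\le1.
\end{align*}
The inequality $-\log W\ge1-W$ reads
\begin{align*}
d(\hat Y,Y)\ge-\log\psi(Y)-\sum_{i=1}^K\log\frac{P_i(M_i|Y)}{P_i(M_i)}+1-W.
\end{align*}
Every term on the right is integrable, and taking expectations proves the lemma.
\end{IEEEproof}

The next lemma bounds what a description of two superposed Poisson processes reveals about one of them.

\begin{Lemma}
\label{lem:thin}
Let $A$ and $B$ be independent Poisson processes on $(0,T]$ with rates $a,b\ge0$, where $a+b>0$. If $M$ is a function of the superposition $A+B$ that takes finitely many values, then
\begin{align*}
I(M;A)\le\frac{a}{a+b}H(M).
\end{align*}
\end{Lemma}
\begin{IEEEproof}
Take a unit-rate Poisson process on the rectangle $(0,T]\times(0,a+b]$. Realize $A$ as the time coordinates of its points of height at most $a$, and $B$ as those of the other points. Cut the rectangle into $n$ horizontal strips of equal height. Let $Z_j$ be the configuration in the $j$th strip from the bottom, translated to the lowest strip. Then $Z_1,\dots,Z_n$ are i.i.d., and $M$ is a symmetric function of them.

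Write $Z_1^j=(Z_1,\dots,Z_j)$ and $c_j\de I(M;Z_j|Z_1^{j-1})$. For $j<n$,
\begin{align*}
c_j\overset{(a)}{=}I(M,Z_1^{j-1};Z_j)
\overset{(b)}{=}I(M,Z_1^{j-1};Z_{j+1})
\le I(M,Z_1^{j};Z_{j+1})\overset{(a)}{=}c_{j+1},
\end{align*}
where (a) uses the chain rule and the independence of the strips, and (b) follows by exchanging $Z_j$ and $Z_{j+1}$. With $k=\lceil na/(a+b)\rceil$, the process $A$ is a function of $Z_1^k$. Since the $c_j$ are non-decreasing,
\begin{align*}
I(M;A)\le\sum_{j=1}^kc_j\le\frac kn\sum_{j=1}^nc_j=\frac knH(M).
\end{align*}
Now let $n\to\infty$.
\end{IEEEproof}

\section{The Poisson CEO Problem}

Let $Y$ be a Poisson process with rate $\lambda>0$. For $i\in\{1,\dots,K\}$, encoder $i$ observes
\[
X_i=\tilde Y_i+N_i,
\]
where $\tilde Y_i$ is a $p_i$-thinning of $Y$, with $p_i\in[0,1]$, and $N_i$ is a Poisson process with rate $\mu_i\ge0$. The source, the deletions, and the processes $N_i$ are mutually independent. Put
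\[
\nu_i\de(1-p_i)\lambda+\mu_i,\qquad \rho_i\de(1-p_i)\lambda/\nu_i,
\]
with $\rho_i=0$ if $\nu_i=0$. Rates are non-negative throughout.

\begin{Def}
\label{def:code}
A \emph{$(T,R_1,\dots,R_K,D)$ code} has measurable encoders $f_i:\NN\to\{1,\dots,\lceil e^{R_iT}\rceil\}$, which produce the messages $M_i=f_i(X_i)$. Its decoder maps $M=(M_1,\dots,M_K)$ to a non-negative function $\hat Y$ that is left-continuous with right limits. In a \emph{code with feedforward}, the decoder instead maps $M$ to a predictable rule $h^M$, and $\hat Y=h^M(Y)$. In both cases we require
\[
\E\left[\int_0^T\hat Y_t\,dt\right]<\infty,\qquad \frac1T\E[d(\hat Y,Y)]\le D.
\]
\end{Def}

\begin{Def}
The vector $(R_1,\dots,R_K,D)$ is \emph{achievable} if, for every $\epsilon>0$, there are $(T,R_1+\epsilon,\dots,R_K+\epsilon,D+\epsilon)$ codes with arbitrarily large $T$. The set of achievable vectors is denoted by $\RD^{\mathcal P}$, and by $\RD^{\mathcal P}_F$ when feedforward is allowed.
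\end{Def}

Let $\RD$ be the convex hull of the vectors $(R_1,\dots,R_K,D)$ that satisfy
\begin{align}
R_i\ge\nu_i\KL(\beta_i\|\alpha_i)\ \text{ for all } i,\qquad
D\ge\lambda-\phi(\lambda)-\lambda\sum_{i=1}^K\KL(\gamma_i\|\alpha_i)
\label{eq:param}
\end{align}
for some probability vectors $\alpha_i,\beta_i$ on $\{1,2,3,4\}$. Here $\beta_i$ vanishes wherever $\alpha_i$ does, $\beta_i=\alpha_i$ if $p_i=1$, and $\gamma_i=p_i\alpha_i+(1-p_i)\beta_i$. For $K=2$ this is the set in~\cite[Theorem~6]{SW}. Finally, let $\RD^*$ be the set of vectors with non-negative rates that satisfy (\ref{eq:line}).

\begin{Theorem}
\label{thm:CEO}
For every $K\ge1$,
\[
\RD^{\mathcal P}=\RD^{\mathcal P}_F=\RD^*=\overline{\RD},
\]
where the bar denotes closure.
\end{Theorem}

\begin{IEEEproof}
Since $\RD^{\mathcal P}\subseteq\RD^{\mathcal P}_F$, the first two equalities follow if $\RD^*\subseteq\RD^{\mathcal P}$ and $\RD^{\mathcal P}_F\subseteq\RD^*$.

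\subsection*{Achievability:}
Fix a vector in $\RD^*$. Let $T\ge K^2$, $\tau=\sqrt T$, and $J_i=\lceil e^{R_iT}\rceil$. Assign the window $((i-1)\tau,i\tau]$ to encoder $i$, and divide it into $J_i$ cells of equal length, each open on the left and closed on the right. The encoder names the cell $C_i$ that contains the first point of $X_i$ in its window. If there is no such point, it names the first cell. The decoder outputs the left-continuous step function
\begin{align*}
\hat Y_t=\begin{cases}
\lambda J_i&\text{if $t\in C_i$ for some $i$},\\
\lambda&\text{otherwise}.
\end{cases}
\end{align*}
Let $Y(C_i)$ be the number of source points in $C_i$. The cells $C_i$ are disjoint and have lengths $\tau/J_i$, so
\begin{align}
d(\hat Y,Y)\le d(\lambda,Y)+\sum_{i=1}^K\bigl(\lambda\tau-Y(C_i)\log J_i\bigr).
\label{eq:path}
\end{align}
We have $Y(C_i)\ge1$ whenever the window contains a point of $X_i$ and the first such point comes from $\tilde Y_i$. As $\tilde Y_i$ and $N_i$ are independent Poisson processes, this event has probability
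\[
\int_0^\tau(1-p_i)\lambda e^{-\nu_is}\,ds=\rho_i(1-e^{-\nu_i\tau}).
\]
Taking expectations in (\ref{eq:path}), and using (\ref{eq:base}) and $\log J_i\ge R_iT$, we get
\begin{align*}
\frac1T\E[d(\hat Y,Y)]\le\lambda-\phi(\lambda)+\frac{K\lambda}{\sqrt T}-\sum_{i=1}^K\rho_i\bigl(1-e^{-\nu_i\sqrt T}\bigr)R_i.
\end{align*}
As $T\to\infty$, the right side tends to $\lambda-\phi(\lambda)-\sum_i\rho_iR_i\le D$.

\subsection*{Converse:}
Consider a $(T,R_1+\epsilon,\dots,R_K+\epsilon,D+\epsilon)$ code with feedforward. Its messages are conditionally independent given $Y$, because the observations are. Thus
\begin{align*}
T(\lambda-\phi(\lambda))-T(D+\epsilon)
&\overset{(a)}{\le}\sum_{i=1}^KI(M_i;Y)\\
&\overset{(b)}{\le}\sum_{i=1}^KI(M_i;\tilde Y_i)\\
&\overset{(c)}{\le}\sum_{i=1}^K\rho_iH(M_i)\\
&\overset{(d)}{\le}\sum_{i=1}^K\rho_i\bigl((R_i+\epsilon)T+1\bigr),
\end{align*}
where (a) is Lemma~\ref{lem:info} together with (\ref{eq:base}),\\*
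(b) is data processing, since $M_i=f_i(\tilde Y_i+N_i)$ and $N_i$ is independent of $(Y,\tilde Y_i)$,\\*
(c) is Lemma~\ref{lem:thin} with $A=\tilde Y_i$ and $B=N_i$ (if $\nu_i=0$, then $M_i$ is constant), and\\*
(d) uses $\log\lceil e^x\rceil\le x+1$ for $x\ge0$.

Dividing by $T$, and letting $T\to\infty$ and then $\epsilon\to0$, gives (\ref{eq:line}).

\subsection*{Equivalence of the two forms:}
By convexity of relative entropy, any vector that satisfies (\ref{eq:param}) has
\begin{align}
\lambda\KL(\gamma_i\|\alpha_i)\le(1-p_i)\lambda\KL(\beta_i\|\alpha_i)\le\rho_iR_i,
\label{eq:convex}
\end{align}
and so lies in $\RD^*$. Since $\RD^*$ is closed and convex, $\overline{\RD}\subseteq\RD^*$.

Now fix a vector in $\RD^*$. If $p_i=1$, then $\rho_i=0$, and $\alpha_i=\beta_i$ permits any rate $R_i$. If $p_i<1$, put $r=R_i/\nu_i$ and, for $n>r$,
\[
\alpha_i=(e^{-n},1-e^{-n},0,0),\qquad\beta_i=(r/n,1-r/n,0,0).
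\]
For any non-negative sequence $x_n\to0$,
\[
\KL\bigl((x_n,1-x_n,0,0)\,\|\,\alpha_i\bigr)
=nx_n+\phi(x_n)+(1-x_n)\log\frac{1-x_n}{1-e^{-n}}=nx_n+o(1).
\]
The choices $x_n=r/n$ and $x_n=p_ie^{-n}+(1-p_i)r/n$ give
\[
\nu_i\KL(\beta_i\|\alpha_i)\to R_i,\qquad\lambda\KL(\gamma_i\|\alpha_i)\to\rho_iR_i.
\]
The given vector is therefore a limit of vectors that satisfy (\ref{eq:param}).
\end{IEEEproof}

\begin{Remark}
\label{rem:closure}
The statement in~\cite{SW} does not mention a closure, although its converse ends by taking a limit. The closure cannot be omitted. Suppose that $0<p_1<1$ and $R_1>0$. If $\beta_1\ne\alpha_1$, the first inequality in (\ref{eq:convex}) is strict for $i=1$, by strict convexity. If $\beta_1=\alpha_1$, the second is strict. It follows that every vector in the convex hull $\RD$ with $R_1>0$ satisfies (\ref{eq:line}) strictly, whereas the vectors that satisfy it with equality are achievable.
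\eor
\end{Remark}

\begin{Remark}
The code also shows why the encoders have nothing to gain from binning. There is no limit to how much the distortion can be lowered at a single point, so one point can absorb an encoder's entire rate. Encoders that use disjoint windows never describe the same point, and their gains add.
\eor
\end{Remark}

\begin{Corollary}[Remote Poisson Source]
For a single encoder with thinning probability $p<1$ and noise rate $\mu$, the rate-distortion function, with or without feedforward, is
\[
R(D)=\left(1+\frac{\mu}{(1-p)\lambda}\right)\max\{\lambda-\phi(\lambda)-D,\,0\}.
\]
\end{Corollary}

This evaluates the region in~\cite[Corollary~5]{SW}, and $p=\mu=0$ gives~\cite[Corollary~2]{SW}.

\section{General Point Processes with Feedforward}

Lemma~\ref{lem:info} also applies to sources that are not Poisson. Let $Y$ have intensity $\Lambda$ with respect to its internal history. That is, $\Lambda$ is a predictable rule, $\int_0^T\Lambda_t(Y)\,dt<\infty$ almost surely, and $\E[\int_0^TC_t\,dY_t]=\E[\int_0^TC_t\Lambda_t\,dt]$ for every non-negative predictable process $C$.

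In this section only, we use the classical likelihood formula for such a process~\cite{Jacod}, \cite[Section~7.2]{DVJ}. It states that $Y$ has density $e^{-d(\Lambda(y),y)}$ with respect to $\eta$, and that its first arrival time $\Theta$ has survival function and density
\[
S(t)\de P(\Theta>t)=\exp\left(-\int_0^t\Lambda_s(\emptyset)\,ds\right),\qquad w(t)=\Lambda_t(\emptyset)S(t),\qquad t\le T.
\]
Here $\Theta=\infty$ if $Y=\emptyset$. Let $D_F^*(R,T)$ be the infimum of $D$ over $(T,R,D)$ codes with feedforward in which a single encoder observes $Y$ itself.

\begin{Theorem}[{\cite[Theorem~4]{SW}}]
\label{thm:general}
Suppose that $\E[\int_0^T|\phi(\Lambda_t)|\,dt]<\infty$ and $\delta\de P(Y=\emptyset)<1$. With $\Xi\de\frac1T\E[\int_0^T(\Lambda_t-\phi(\Lambda_t))\,dt]$,
\[
\Xi-R-\frac1T\le D_F^*(R,T)\le\Xi-(1-\delta)R+\frac1T.
\]
\end{Theorem}

\begin{IEEEproof}
Since $x\le e+|\phi(x)|$, we have $\E[\int_0^T\Lambda_t\,dt]<\infty$. Taking $C$ to be the positive and negative parts of $\log\Lambda$ shows that $d(\Lambda,Y)$ is integrable with mean $T\Xi$.

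\subsection*{Achievability:}
If $R=0$, the decoder outputs $\Lambda$. Otherwise $J=\lceil e^{RT}\rceil\ge2$. As in~\cite{SW}, choose $0=s_0<\dots<s_{J-1}=T$ so that each interval $(s_{m-1},s_m]$ contains $\Theta$ with probability $\kappa=(1-\delta)/(J-1)$. The encoder sends the index of that interval, or $J$ if $Y=\emptyset$.

Given the message $J$, the decoder outputs zero. Given $m<J$, it outputs $\Lambda_t$ for $t>\Theta$. For $t\le\Theta$ it outputs
\[
u_m(t)=\frac{w(t)}{S(t)-S(s_m)}
\]
if $t>s_{m-1}$ and $S(t)>S(s_m)$, and zero otherwise. Given $M=m<J$, the variable
\[
\exp\left(-\int_0^\Theta u_m(t)\,dt\right)=\frac{S(\Theta)-S(s_m)}{\kappa}
\]
is uniform on $(0,1)$. Hence $\E[\int_0^T\hat Y_t\,dt]\le1+\E[\int_0^T\Lambda_t\,dt]<\infty$. Moreover, the interval $(0,\Theta]$ contributes $-\log(w(\Theta)/\kappa)$ to $d(\hat Y,Y)$ and $-\log w(\Theta)$ to $d(\Lambda,Y)$, and the two reconstructions agree afterward. Given $M=J$, we have $d(\hat Y,Y)=0\le d(\Lambda,Y)$. Therefore
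\[
\E[d(\hat Y,Y)]\le T\Xi+(1-\delta)\log\kappa\le T\Xi-(1-\delta)RT+1,
\]
where the last step uses $1/\kappa\ge J-1\ge e^{RT}/2$.

\subsection*{Converse:}
Lemma~\ref{lem:info} with $K=1$ gives $\E[d(\hat Y,Y)]\ge T\Xi-H(M)\ge T\Xi-RT-1$.
\end{IEEEproof}

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:kraft}]
Let $a_n$ be the contribution to the integral from the realizations with $n$ points. Put $b_0=1$, $t_0=0$, and
\[
b_n\de\int_{0<t_1<\dots<t_n\le T}\Biggl(\prod_{j=1}^nh_{t_j}\Biggr)\exp\left(-\int_0^{t_n}h_t\,dt\right)dt_1\cdots dt_n,
\]
where $h$ is evaluated at $y=(t_1,\dots,t_n)$. For this $y$, let $U(s)=\int_{t_n}^sh_t(y)\,dt$. Appending a point at $s>t_n$ does not change $h$ on $[0,s]$. Hence $a_n+b_{n+1}$ is obtained by multiplying the integrand of $b_n$ by
\[
e^{-U(T)}+\int_{t_n}^Th_s(y)e^{-U(s)}\,ds.
\]
If $U(T)<\infty$, this factor equals one by the fundamental theorem of calculus. If $U(T)=\infty$, the first term is zero, and the second is at most one: its integrand vanishes where $U$ is infinite, and its integral up to any $s$ with $U(s)<\infty$ is $1-e^{-U(s)}$. Thus $a_n+b_{n+1}\le b_n$ for every $n\ge0$, and summing gives $\sum_na_n\le b_0=1$.
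\end{IEEEproof}

\end{document}
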